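\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The potlatch process on $\Z^d$]{Exact rates of convergence and regularity of equilibrium for the potlatch process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

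\begin{abstract}
We find the exact asymptotics of the distance to equilibrium for the potlatch process on $\Z^d$. On every finite set of sites, the $L^1$-Wasserstein distance is asymptotic to a constant times $t^{-(d+2)/2}$ from the flat configuration, and to a constant times $t^{-d/2}$ from independent masses with bounded moments. The $L^2$-Wasserstein distance has the same exponents. These rates are the squares of the previous bounds. We also obtain rates without translation invariance. Finally, we prove that every finite-dimensional marginal of the stationary distribution is a countable mixture of absolutely continuous measures on linear subspaces, and that the mass at a site has a $C^\infty$ density on $(0,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

We determine how fast the potlatch process on $\Z^d$ approaches equilibrium, and we describe the local structure of that equilibrium. In this process each site holds a non-negative mass and a Poisson clock of rate one. At every ring, the site gives away all of its mass, in equal parts, to its $2d$ neighbors. In the dual smoothing process, a ringing site adopts the average of the neighboring values. Liggett and Spitzer \cite{LS} constructed the translation invariant equilibrium, proved convergence to it, and computed its first two moments; see also \cite{HL}, \cite[Ch.~IX]{Lig} and \cite{CKP}. The model was later studied as the meteor process in \cite{BBPS,Bur}. The first of these papers asks for the law of the mass at a site in equilibrium, and finds it in the limit of large complete graphs. On $\Z^d$ no formula is available and, to our knowledge, it was not known whether the non-zero part of this law has a density.

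The best rates of convergence on $\Z^d$ that we know of are due to Banerjee and Burdzy \cite[Thm.~2.11]{BB}. For local Lipschitz statistics, they bounded the $L^2$-Wasserstein distance to equilibrium by $Ct^{-d/4}$ for uncorrelated initial masses with a common mean, and by $Ct^{-(d+2)/4}$ for the flat configuration. Related estimates have since been obtained for the averaging process \cite{Sau,Eide}, and for the smoothing process on general graphs, where it is called the asynchronous DeGroot dynamics \cite{EPP}. This leaves three questions. (i) What is the true rate of convergence? (ii) What is the rate for initial configurations that are not translation invariant? (iii) Is the equilibrium regular or fractal? The second question was posed in \cite[Sec.~1]{BB}.

In this article we address all three. The true exponents are twice those of \cite{BB}, and in the $L^1$-Wasserstein distance we also identify the leading constant (Theorem~\ref{exact}). For general initial data, the distance is controlled by the bias of the heat flow, its variance, and $t^{-(d+2)/2}$ (Theorem~\ref{general}). On any finite set, the equilibrium masses satisfy the linear relations forced by finitely many clock rings, and subject to these they have a joint density. Every linear statistic has a smooth density away from zero (Theorem~\ref{regular}).

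Questions (i) and (iii) are connected. In the coupling of \cite{BB}, the two configurations differ by a conditionally centered error. Such an error moves a smooth law by its variance rather than by its standard deviation; compare \cite{CNW}. The difficulty is to find the smoothness. The masses depend only on the order of the rings, so there is no continuous parameter in which to differentiate. In fact, from a deterministic start the local laws are purely atomic at all times.

We extract from the clocks many independent bits on which the masses depend in an exactly affine way, in the spirit of the Bernoulli decompositions used for local limit theorems \cite{McD}. To have enough bits of the right size for each frequency, we must exclude sudden cancellations in signed solutions of the smoothing process. We do so with a random version of the logarithmic convexity method \cite{AN}. For joint densities we also prove a backward uniqueness theorem: a signed solution with finite support either vanishes in finite time or decays at most polynomially (Proposition~\ref{unique}). Its proof combines an analogue of the monotonicity of parabolic frequency \cite{Poon} with the observation that each update is a rank one perturbation of the identity.

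We do not know whether the factor $t^{o(1)}$ in our $L^2$-Wasserstein estimates can be removed, or whether one-site marginals have densities on large finite graphs.

Section~\ref{main} contains the definitions and results, and Section~\ref{prelim} the moment estimates. The main estimate on characteristic functions is proved in Section~\ref{fourier}. Theorems~\ref{exact} and~\ref{general} are deduced in Section~\ref{rates}, and Theorem~\ref{regular} in Section~\ref{reg}.

\section{Model definition and main results}\label{main}

Fix $d\ge1$ and put $D=(d+2)/2$. Let $\CC$ be the space of finitely supported real functions on $\Z^d$. We write $|f|_p$ for $\ell^p$ norms, $\|\cdot\|_p$ for $L^p(\PP)$ norms, and $\ip fg=\sum_if(i)g(i)$. Let
\[
\Delta f(i)=\frac1{2d}\sum_{j\sim i}f(j)-f(i),\qquad H_t=e^{t\Delta},\qquad \En(f)=-\ip f{\Delta f}.
\]
Attach independent rate one Poisson clocks to the sites, and let $\F_t$ be generated by the rings up to time $t$. A ring at $i$ acts on the smoothing process by
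\[
R_if=f+\Delta f(i)\,\delta_i,
\]
and on the potlatch process by the transpose $R_i^\top f=f+f(i)\Delta\delta_i$. Let $A_{s,t}$, respectively $B_{s,t}$, be obtained by applying the $R_i$, respectively the $R_i^\top$, for all rings in $(s,t]$ in chronological order. Write $A_t=A_{0,t}$ and $B_t=B_{0,t}$. By the usual graphical construction, these are non-negative random matrices with finitely supported rows and columns. They satisfy $A_t1=1$ and $\E A_t=H_t$.

The potlatch process is $X(t)=B_tX(0)$, where $X(0)\ge0$ is independent of the clocks. Reversing time shows that $B_t^\top$ has the law of $A_t$. This is the duality relation
\begin{equation}\label{dual}
(X_a(t))_{a\in\Z^d}\overset{d}{=}\big(\ip{X(0)}{A_t\delta_a}\big)_{a\in\Z^d}.
\end{equation}
The stationary distribution of density one is the law of the field of martingale limits
\[
\nu_a=\lim_{t\to\infty}\ip1{A_t\delta_a}.
\]
Other densities are obtained by scaling.

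Throughout, $\Lambda\subset\Z^d$ is finite and non-empty, and $\R^\Lambda$ is viewed as a subspace of $\CC$. We write $W_p$ for the $L^p$-Wasserstein distance between the laws of two random vectors in Euclidean space. Let
\[
\kappa=\Big(\frac d{4\pi}\Big)^{d/2},\qquad M_\Lambda=\sup_\phi\ \E\sum_{a,b\in\Lambda}\nu_a\nu_b\,\partial_a\partial_b\phi(\nu_\Lambda),
\]
where $\phi$ ranges over smooth $1$-Lipschitz functions on $\R^\Lambda$ with bounded second and third derivatives.

\begin{theorem}\label{exact}
We have $0<M_\Lambda<\infty$, and the following hold as $t\to\infty$.

(i) If $X_i(0)=1$ for all $i$, then
\[
W_1(X_\Lambda(t),\nu_\Lambda)\sim\frac{d\kappa M_\Lambda}8\,t^{-(d+2)/2},\qquad W_2(X_\Lambda(t),\nu_\Lambda)=t^{-(d+2)/2+o(1)}.
\]

(ii) If the $X_i(0)$ are independent, with mean $1$, variance $\sigma^2>0$ and $\sup_i\|X_i(0)\|_p<\infty$ for all $p<\infty$, then
\[
W_1(X_\Lambda(t),\nu_\Lambda)\sim\frac{\sigma^2\kappa M_\Lambda}2\,t^{-d/2},\qquad W_2(X_\Lambda(t),\nu_\Lambda)=t^{-d/2+o(1)}.
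\]
\end{theorem}

The next theorem assumes neither independence nor translation invariance. The rate is read off from the heat equation.

\begin{theorem}\label{general}
Let $x=X(0)$ satisfy $\sup_i\|x_i\|_p<\infty$ for all $p<\infty$, and put $\bar x=\E x$. Suppose that $\alpha,\beta>0$ and that, for all $t\ge1$ and $p<\infty$,
\[
\sup_{|i|_\infty\le t}|H_t\bar x(i)-1|\le Ct^{-\alpha},\qquad \sup_i\|H_t(x-\bar x)(i)\|_p\le C_pt^{-\beta}.
\]
Let $\rho=\min\{\alpha,2\beta,(d+2)/2\}$. Then for all $t\ge1$ and $\varepsilon>0$,
\[
W_1(X_\Lambda(t),\nu_\Lambda)\le C't^{-\rho},\qquad W_2(X_\Lambda(t),\nu_\Lambda)\le C'_\varepsilon t^{-\rho+\varepsilon}.
\]
\end{theorem}

\begin{remark}
(i) None of the three terms in $\rho$ can be dropped. For the last two this follows from Theorem~\ref{exact}, since independent masses have $\beta=d/4$. For the first, comparing means gives $W_1\ge|H_t\bar x(a)-1|$ for $a\in\Lambda$. For instance, the distance is of order exactly $t^{-d/2}$ when $x=1+\delta_0$, whereas it is $O(t^{-(d+2)/2})$ for every deterministic periodic $x$ of average one.

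(ii) The upper bounds pass to all local Lipschitz statistics, which are the observables considered in \cite{BB}. For random initial masses we assume more than \cite{BB}, where two moments suffice.
\end{remark}

We turn to the equilibrium itself. Let
\[
\KK=\{f\in\CC:A_tf=0\text{ for some }t<\infty\},
\]
and let $\mathcal V_\Lambda$ be the orthogonal complement of $\KK\cap\R^\Lambda$ in $\R^\Lambda$. Clearly $\nu_\Lambda\in\mathcal V_\Lambda$. Since $A_t$ has rational entries, the random subspace $\mathcal V_\Lambda$ takes countably many values. These linear constraints turn out to be the only source of singularity.

\begin{theorem}\label{regular}
(i) If $\PP(\mathcal V_\Lambda=V)>0$, then the law of $\nu_\Lambda$ given $\mathcal V_\Lambda=V$ is absolutely continuous with respect to Lebesgue measure on $V$. Moreover, $\PP(\mathcal V_\Lambda=\R^\Lambda)>0$.

(ii) For every $\xi\in\CC$, the law of $\ip\nu\xi$ has a $C^\infty$ density on $\R\setminus\{0\}$.

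(iii) The law of $\nu_0$ consists of an atom of mass $1/(2d+1)$ at zero and a $C^\infty$ density $f$ on $(0,\infty)$, and $M_{\{0\}}=\int_0^\infty|(x^2f(x))'|\,dx$.
\end{theorem}

\section{Preliminaries}\label{prelim}

From now on $p\ge2$, and $C$ denotes constants that may depend on $d$, $p$, $\Lambda$ and other fixed parameters. Direct computation gives
\begin{equation}\label{energy}
\En(R_if)=\En(f)-(\Delta f(i))^2,\qquad \Delta A_{s,t}=B_{s,t}\Delta.
\end{equation}
Thus the squares of all the jumps of $t\mapsto A_tf$ add up to at most $\En(f)\le2|f|_2^2$. The monotonicity of the energy and the martingale in the next proof appear in \cite[Prop.~2.5 and Lemma~5.1]{BB}; see also \cite{EPP}.

\begin{lemma}\label{mart}
If $g$ is a random field independent of the clocks and $f\in\CC$, then
\[
\|\ip g{A_tf}-\ip{H_tg}f\|_p\le C\,\En(f)^{1/2}\sup_i\|g_i\|_p.
\]
\end{lemma}

\begin{proof}
Given $g$, the process $u\mapsto\ip{H_{t-u}g}{A_uf}$ is a local martingale of finite variation. At a ring of $i$ it jumps by $H_{t-u}g(i)\,\Delta A_{u-}f(i)$. Condition on the clocks and use Minkowski's inequality and \eqref{energy}. This bounds the $L^{p/2}$ norm of the quadratic variation by $\En(f)\sup_i\|g_i\|_p^2$. Now apply the Burkholder--Davis--Gundy (BDG) inequality.
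\end{proof}

\begin{lemma}\label{decay}
For $f\in\CC$, $t\ge0$ and $\varepsilon>0$,
\begin{align}
\big\||A_tf|_1\big\|_p&\le C|f|_1,\label{A1}\\
\big\||A_tf|_2\big\|_p&\le C\min\{|f|_2,\ (1+t)^{-d/4}|f|_1\},\label{A2}\\
\big\|\En(A_tf)^{1/2}\big\|_p&\le C\min\{(1+t)^{-1/2}|f|_2,\ (1+t)^{-D/2}|f|_1\},\label{AE}\\
\big\||B_tf|_2\big\|_p&\le C|f|_2,\qquad \big\||B_tf|_\infty\big\|_p\le C(1+t)^{-d/4+\varepsilon}|f|_2,\label{B}\\
\big\||B_t\Delta f|_2\big\|_p&\le C(1+t)^{-1}|f|_2,\label{BD}\\
\big\||\Delta A_tf|_2\big\|_p&\le C(1+t)^{-d/4-1}|f|_1,\qquad\big\||\Delta A_tf|_\infty\big\|_p\le C(1+t)^{-D+\varepsilon}|f|_1.\label{DA}
\end{align}
The bounds \eqref{B} and \eqref{BD} hold for all $f\in\ell^2$.
\end{lemma}

\begin{proof}
Positivity and Lemma~\ref{mart} with $g=1$ give \eqref{A1}. Write $Y(t)=A_tf$ and $z(t)=\Delta Y(t)$. By \eqref{energy}, a ring at $i$ changes $|Y|_2^2+\En(Y)$ by $2Y_iz_i$. Hence
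\[
|Y(t)|_2^2+\En(Y(t))+2\int_0^t\En(Y(u))\,du
\]
is a martingale with quadratic variation at most $4|f|_\infty^2\En(f)\le8|f|_2^4$. The BDG inequality and the monotonicity of the energy give the first bounds in \eqref{A2} and \eqref{AE}.

Let $n(t)=\||Y(t)|_2\|_p$. We use Nash's inequality $|y|_2^{2+4/d}\le C\En(y)|y|_1^{4/d}$ on $\Z^d$. Together with H\"older's inequality and the first bound in \eqref{AE} on $[t,2t]$, it gives
\[
n(2t)^{2+4/d}\le C\|\En(Y(2t))\|_{p/2}\,\big\||Y(2t)|_1\big\|_p^{4/d}\le Ct^{-1}n(t)^2|f|_1^{4/d}.
\]
So $a(t)=t^{d/4}n(t)/|f|_1$ satisfies $a(2t)^{2+4/d}\le Ca(t)^2$, and is therefore bounded. This completes \eqref{A2}, and splitting time at $t/2$ completes \eqref{AE}.

For \eqref{B}, let $|f|_2=1$, $U_j=\sum_iB_t(j,i)$ and $V_j=\sum_iB_t(j,i)^2$. By duality, $U_0$ and $(1+t)^{d/2}V_0$ have bounded moments. The vector $\pi_j=\sum_iB_t(j,i)f(i)^2$ is a probability vector, and the Cauchy--Schwarz inequality gives $B_tf(j)^2\le\min\{U_j\pi_j,V_j\}$. For $q\ge1$ it follows that
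\[
|B_tf|_2^{2q}\le\sum_j\pi_jU_j^q,\qquad|B_tf|_\infty^{2q}\le\sum_j\pi_jU_jV_j^{q-1}.
\]
By translation invariance, the two sums have expectations $\E U_0^{q+1}$ and $\E[U_0^2V_0^{q-1}]$. Taking $q$ large proves \eqref{B}.

The process $\En(Y(t))+\int_0^t|z(u)|_2^2du$ is a martingale with quadratic variation at most $\En(f)^2$. Starting it at time $t/2$ and using \eqref{AE}, we get $\|\int_{t/2}^t|z(u)|_2^2du\|_p\le C|f|_2^2/t$. Let $r(u)=|z(t)|_2/|z(u)|_2$, with $0/0=0$. Since $z(t)=B_{u,t}z(u)$, all moments of $r(u)$ are bounded, by \eqref{B}. Now
\[
|z(t)|_2\le\frac2t\Big(\int_{t/2}^tr(u)^2du\Big)^{1/2}\Big(\int_{t/2}^t|z(u)|_2^2du\Big)^{1/2}
\]
proves \eqref{BD} for $t\ge1$. For $t\le1$ use \eqref{B}. Composing \eqref{A2}, \eqref{BD} and \eqref{B} on successive time intervals gives \eqref{DA}. The extension to $\ell^2$ follows from Fatou's lemma.
\end{proof}

Let $\nu^{(t)}$ be the copy of $\nu$ built from the rings after time $t$. The two lemmas and \eqref{energy} show that, for $f\in\CC$,
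\begin{equation}\label{nu}
\ip\nu f=\ip{\nu^{(t)}}{A_tf},\qquad\|\ip{\nu-1}f\|_p\le C\En(f)^{1/2},\qquad\operatorname{Var}\ip\nu f=\En(f).
\end{equation}

Let $\widehat N_i$ be the compensated clock at $i$. Variation of constants gives
\begin{align}
A_tf-H_{t-s}A_sf&=\sum_i\int_s^t\Delta A_{u-}f(i)\;H_{t-u}\delta_i\;d\widehat N_i(u),\label{mildA}\\
B_tf-H_tf&=\sum_i\int_0^tB_{u-}f(i)\;H_{t-u}\Delta\delta_i\;d\widehat N_i(u).\label{mildB}
\end{align}
For predictable $G_i$ with values in a Hilbert space, a standard inequality (see \cite{MR}) states that
\[
\E\Big|\sum_i\int G_i\,d\widehat N_i\Big|^p\le C\,\E\Big(\int\sum_i|G_i|^2du\Big)^{p/2}+C\,\E\int\sum_i|G_i|^pdu.
\]
In particular, if $\|(\sum_i|G_i(u)|^2)^{1/2}\|_p\le\varrho(u)$, then
\begin{equation}\label{kunita}
\Big\|\,\Big|\sum_i\int G_i\,d\widehat N_i\Big|\,\Big\|_p\le C\Big(\int\varrho^2\Big)^{1/2}+C\sup\varrho.
\end{equation}
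Finally, spatial tails will be controlled by the pointwise bound $\E|A_tf|\le H_t|f|$ and the Chernoff bound for simple random walk.

\section{Decay of characteristic functions}\label{fourier}

We first show that the potlatch process, with masses of either sign, follows the heat flow in a weak norm. For $h\ge1$ let
\[
|f|_*=|(1-h\Delta)^{-1}f|_2,\qquad\text{so that}\quad|f|_*\le|f|_2\le3h|f|_*.
\]

\begin{lemma}\label{weak}
For $f\in\CC$ and $t\ge h^2$, we have $\big\||B_tf-H_tf|_*\big\|_p\le Ch^{-1/2}|f|_*$.
\end{lemma}

\begin{proof}
Write $f=g-h\Delta g$ with $|g|_2=|f|_*$. By \eqref{B} and \eqref{BD}, $\||B_uf|_2\|_p\le C(1+h/(1+u))|f|_*$. By the spectral theorem,
\[
|H_v\Delta\delta_i|_*\le\sup_{\lambda\ge0}\frac{\lambda e^{-v\lambda}}{1+h\lambda}\le\frac1{h+v}.
\]
So \eqref{kunita} applies to \eqref{mildB} with $\varrho(u)=C|f|_*(h+t-u)^{-1}(1+h/(1+u))$. Treating $u\le t/2$ and $u\ge t/2$ separately, we find $\sup\varrho\le C|f|_*/h$ and $\int_0^t\varrho^2\le C|f|_*^2/h$.
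\end{proof}

The following setting is in force for the rest of the section. Fix $\beta>0$ and $0<\delta\le1/(4d+12)$. Let $N$ be large, and suppose that
\[
N\le T^D\log T,\qquad s=N^\delta.
\]
Let $\mathcal G$ be a $\sigma$-field independent of $\F_T$. Let $\psi$ be a $\mathcal G$-measurable field such that, for all $p$ and all $f\in\CC$,
\begin{equation}\label{psi}
\|\ip{\psi-1}f\|_p\le C_p\big(|f|_2+T^{-\beta}|f|_1\big).
\end{equation}
Put $S=(\ip\psi{A_T\delta_a})_{a\in\Lambda}$. A \emph{weight} is a product $q$ of at most two factors of the form $\ip{\psi'}{A_{s,T}u}$, where $\psi'$ is a $\mathcal G$-measurable field and $u\in\CC$ is $\F_s$-measurable. In particular, $q=1$ is a weight.

An event holds \emph{with overwhelming probability} if its complement has probability at most $C_mN^{-m}$ for every $m$. Constants do not depend on $N$, $T$, $q$, or the vector $\xi$ below.

\begin{proposition}\label{key}
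Let $\xi\in\R^\Lambda$ satisfy $|\xi|_1\le N\log N$, and let $E_\xi=\{|A_s\xi|_1\ge s^{d+3}\}$. For every weight $q$ and every $m$,
\[
\big\|\one_{E_\xi}\,\E[qe^{\ii\xi\cdot S}\mid\F_s]\big\|_2\le C_mN^{-m}\|q\|_4.
\]
\end{proposition}

The first step is to find a time when the Laplacian of the solution is spread over many sites. Put $c=1/(400d)$.

\begin{lemma}\label{stop}
There is a stopping time $\tau\in[s,T/2]$, taking finitely many values, such that with overwhelming probability either $E_\xi$ fails or
\begin{equation}\label{spread}
|\Delta A_\tau\xi|_2\ge\tfrac12s^{1/20},\qquad|\Delta A_\tau\xi|_\infty\le s^c.
\end{equation}
\end{lemma}

\begin{proof}
Define $T_0\le T$ by $T_0^D\log T_0=N$, and note that $s=o(T_0)$. Let $t_n=s+n\sqrt s$ for integers $n\ge-\sqrt s$, and let $n_1$ be the last index with $t_{n_1}\le T_0/2$. Take $h=s^{1/16}$ and put
\[
z_n=\Delta A_{t_n}\xi,\qquad a_n=|z_n|_*,\qquad\eta=s^{-1/40}.
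\]
Recall that $z_{n+1}=B_{t_n,t_{n+1}}z_n$. Apply Lemmas~\ref{decay} and~\ref{weak}, the Markov property and a union bound. With overwhelming probability, for all $n\le n_1$ and $j=1,2$,
\begin{gather}
|z_{n+j}-H_{j\sqrt s}z_n|_*\le\eta a_n,\qquad a_n\le N^2,\label{G1}\\
|z_{n+1}|_\infty\le s^{-1/20}a_n,\qquad|z_{n_1}|_\infty\le s^c.\label{G2}
\end{gather}
For \eqref{G2} we used $3h(\sqrt s)^{-d/4}\le3s^{-1/16}$ and $|\xi|_1T_0^{-D}\le(\log N)^2$. Also with overwhelming probability, the part of $A_s\xi$ outside $[-s,s]^d$ has $\ell^1$ norm at most $1$. We work on the intersection of these events with $E_\xi$.

A function $y$ supported in $[-s,s]^d$ satisfies $|y|_1\le Cs^{d/2}|y|_2\le Cs^{d/2+2}|\Delta y|_2$, by the lower bound on the Dirichlet eigenvalue of a box. Hence $|z_0|_2\ge s^{d/2+1}/C$, and so $a_0\ge s$.

We claim that $a_n$ cannot drop abruptly:
\begin{equation}\label{cliff}
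0\le n<n_1\text{ and }a_n\ge1\quad\Longrightarrow\quad a_{n+1}\ge a_n/2.
\end{equation}
If $a_n\ge1$, all earlier $a_l$ are positive, so we may put $r_l=a_{l+1}/a_l$ for $l\le n$. Since $H_u$ is self-adjoint for $|\cdot|_*$, we have $|H_uf|_*^2\le|f|_*|H_{2u}f|_*$. If $r_l\ge1/2$, then \eqref{G1} gives $r_lr_{l+1}\ge(r_l-\eta)^2-\eta$, and hence $r_{l+1}\ge r_l-4\eta$.

Suppose that $r_n<1/2$. By induction on $j$, we get $r_{n-j}<1/2+4\eta j\le3/4$ for $0\le j\le J=\lfloor1/(16\eta)\rfloor$. These indices are available because $J\le\sqrt s$. Then $a_n\le(3/4)^JN^2<1$, a contradiction. This proves \eqref{cliff}.

Let $n_*$ be the smaller of $n_1$ and the first $n\ge0$ with $a_n\le s^{1/20}$, and let $\tau=t_{n_*}$. Then $n_*\ge1$, and \eqref{cliff} gives $|z_{n_*}|_2\ge a_{n_*}\ge s^{1/20}/2$. If $n_*=n_1$, the second bound in \eqref{spread} is part of \eqref{G2}. Otherwise $a_{n_*-1}\le2a_{n_*}\le2s^{1/20}$, and \eqref{G2} gives $|z_{n_*}|_\infty\le2$.
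\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
\emph{Step 1: independent bits.} Let $e$ be the first coordinate vector, and for $y\in\CC$ put
\[
\widetilde\Delta y(b)=\Delta y(b+e)+\Delta y(b)/(2d).
\]
Then $|\widetilde\Delta y|_2\ge|\Delta y|_2/2$ and $|\widetilde\Delta y|_\infty\le2|\Delta y|_\infty$. Let $z=\widetilde\Delta A_\tau\xi$. Choose, as a function of $z$, a coset of $4\Z^d$ carrying at least a fraction $4^{-d}$ of $|z|_2^2$. Let $I$ be its intersection with the support of $z$. For $b\in I$, let $\Gamma_b$ consist of $b$, $b+e$ and their neighbors. These sets are disjoint and have $4d$ sites each.

Let $\ell\ge3$ be the least odd integer with $(2d)^{\ell-2}\ge s^{2c}$. Then $\ell\le3c\log s+4$ and $\tau+\ell\le T$. Call $b\in I$ \emph{active} if the sequence of all rings in $\Gamma_b$ during $(\tau,\tau+\ell]$ is the alternating word $b,b+e,b,\dots$ of length $\ell-1$ or $\ell$. Put $\epsilon_b=0$ in the first case and $\epsilon_b=1$ in the second. The two words have the same probability,
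\[
e^{-4d\ell}\ell^\ell/\ell!\ge e^{-16d}s^{-12dc}.
\]
Let $\mathcal H$ be generated by $\mathcal G$, $\F_\tau$, the set of active sites, and all rings up to time $T$ except those in active sets $\Gamma_b$ during $(\tau,\tau+\ell]$. Given $\mathcal H$, the $\epsilon_b$ are independent fair bits.

Suppose the state at time $\tau$ is $y$. By induction on $j\ge2$, the $j$-th ring of the alternating word changes the value at the ringing site by $(2d)^{2-j}\widetilde\Delta y(b)$. The neighbors of an active pair are silent, so the pair influences no other site during this interval. Thus, for every $y\in\CC$,
\[
A_{\tau,\tau+\ell}\,y=A'y+(2d)^{2-\ell}\sum_{b\text{ active}}\epsilon_b\,\widetilde\Delta y(b)\,\delta_b,
\]
where the operator $A'$ is $\mathcal H$-measurable. Consequently, given $\mathcal H$, the weight $q$ is a polynomial of degree at most two in the bits, and $\xi\cdot S$ is a constant plus $\sum_b\epsilon_b\alpha_b$, where
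\[
\alpha_b=(2d)^{2-\ell}z(b)w_b,\qquad w_b=\ip\psi{A_{\tau+\ell,T}\delta_b}.
\]

The squared moduli of the Walsh coefficients of $e^{\ii\sum\epsilon_b\alpha_b}$ form the law of a random set containing each active $b$ independently with probability $\sin^2(\alpha_b/2)$. Let $\Sigma$ be the sum of these probabilities. The random set has at most two elements with probability at most $4\prod_b(1-\frac12\sin^2(\alpha_b/2))\le4e^{-\Sigma/2}$. By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{walsh}
\big|\E[qe^{\ii\xi\cdot S}\mid\mathcal H]\big|\le2e^{-\Sigma/4}\,\E[q^2\mid\mathcal H]^{1/2}.
\end{equation}

\emph{Step 2: $\Sigma$ is large.} Condition on $\F_\tau$ and assume \eqref{spread}. Let $f(b)=z(b)^2$ for active $b$, and $f=0$ elsewhere. Then $|f|_1$ is a sum of independent terms in $[0,4s^{2c}]$, with mean at least $s^{1/10-12dc}/C=s^{7/100}/C$. By Chernoff's inequality, with overwhelming probability,
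\[
|f|_1\ge s^{1/15},\qquad\text{and hence}\qquad|f|_2\le2s^c|f|_1^{1/2}\le2s^{-1/40}|f|_1.
\]

Now condition on $\F_{\tau+\ell}$. By \eqref{psi}, Lemma~\ref{mart}, \eqref{A1} and \eqref{A2}, the field $w$ also satisfies \eqref{psi}, with other constants. In particular, the $w_b$ have bounded moments. Since $T\ge s$, Markov's inequality shows that with overwhelming probability
\[
\sum_bf(b)w_b\ge\tfrac12|f|_1,\qquad\sum_{b:\,|w_b|>s^{c/2}}f(b)|w_b|\le\tfrac14|f|_1.
\]
By the Cauchy--Schwarz inequality, the sum of $f(b)w_b^2$ over active $b$ with $|w_b|\le s^{c/2}$ is then at least $|f|_1/16$. For these $b$ we have $|\alpha_b|\le1$, so $\sin^2(\alpha_b/2)\ge\alpha_b^2/5$. Therefore
\[
\Sigma\ge s^{1/15-4c}/C\ge s^{1/20}.
\]
Together with Lemma~\ref{stop}, this gives $\|\one_{E_\xi}e^{-\Sigma/4}\|_4\le C_mN^{-m}$. Since $\F_s\subset\mathcal H$, the proposition follows from \eqref{walsh} and H\"older's inequality.
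\end{proof}

The law of $S$ need not be smooth in every direction. The next corollary says that it is nearly smooth in the directions in which $S$ can still move after time $s$.

Let $k=|\Lambda|$. By Auerbach's lemma, a finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. Apply this to $A_s\R^\Lambda\subset\ell^1$, padding with zeros if necessary. We obtain $\F_s$-measurable $u_l\in\CC$ and $v_l\in\R^\Lambda$ such that
\begin{equation}\label{auer}
A_s\xi=\sum_{l=1}^k(v_l\cdot\xi)u_l,\qquad|u_l|_1\le1,\qquad|v_l\cdot\xi|\le|A_s\xi|_1\qquad(\xi\in\R^\Lambda).
\end{equation}
Measurability is not an issue, since $A_s|_{\R^\Lambda}$ takes countably many values. By \eqref{A1}, $U=1+\max_l|v_l|$ has bounded moments. Let $\gamma_r$ be the centered Gaussian density on $\R^\Lambda$ with covariance $r^2\mathrm{Id}$.

\begin{corollary}\label{bern}
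Let $q$ be a weight and $g(x)=\E[q\,\gamma_{1/N}(x-S)\mid\F_s]$. If $\partial$ is a product of $n\ge0$ of the directional derivatives $\partial_{v_l}$, then
\[
\E\int|\partial g(x)|\,dx\le C_ns^{n(d+3)}\|q\|_4.
\]
\end{corollary}

\begin{proof}
Let $\omega$ be an even Schwartz function on $\R^k$ whose Fourier transform equals $1$ on $[-1,1]^k$. Define
\[
g^\flat(x)=\int\omega(y)\,g\Big(x-s^{-d-3}\sum_ly_lv_l\Big)dy,\qquad g^\sharp=g-g^\flat.
\]
Moving the derivatives onto $\omega$ gives $\int|\partial g^\flat|\le Cs^{n(d+3)}\E[|q|\mid\F_s]$.

By \eqref{auer}, the Fourier transform of $g^\sharp$ vanishes at $\xi$ unless $E_\xi$ occurs. Fourier inversion gives
\[
\sup|\partial g^\sharp|\le CU^n\int|\xi|^ne^{-|\xi|^2/(2N^2)}\,\one_{E_\xi}\big|\E[qe^{\ii\xi\cdot S}\mid\F_s]\big|\,d\xi.
\]
Use Proposition~\ref{key} for $|\xi|_1\le N\log N$, and the Gaussian factor elsewhere. The expectation of the right side is then at most $C_mN^{-m}\|q\|_4$ for every $m$. This controls the integral of $|\partial g^\sharp|$ over $|x|\le N$. For every $j$, the definitions give
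\[
\int_{|x|>N}|\partial g^\sharp|\le N^{-j}\int|x|^j|\partial g^\sharp|\le CN^{n-j}U^{n+j}\,\E[|q|(1+|S|)^j\mid\F_s].
\]
Take $j=n$ and note that $S$ has bounded moments.
\end{proof}

\section{Convergence rates for the potlatch process on the lattice}\label{rates}

Both theorems on rates follow from one comparison.

\begin{proposition}\label{compare}
Let $0<\beta\le D/2$ and let $T$ be large. Let $\zeta$ be a centered field, independent of $\F_T$, such that for all $p$, $f\in\CC$ and $s\le T/2$,
\begin{equation}\label{zeta}
\|\ip\zeta f\|_p\le C_p(|f|_2+T^{-\beta}|f|_1),\qquad\|\ip\zeta{A_{s,T}f}\|_p\le C_pT^{-\beta}|f|_1.
\end{equation}
Put $S_\theta=(\ip{1+\theta\zeta}{A_T\delta_a})_{a\in\Lambda}$. Then for every $\varepsilon>0$,
\[
W_1(S_0,S_1)\le CT^{-2\beta},\qquad W_2(S_0,S_1)\le C_\varepsilon T^{-2\beta+\varepsilon}.
\]
Moreover, let $\mathcal R(\phi)=\E\phi(S_1)-\E\phi(S_0)$ and $\phi_j=\phi*\gamma_{2^{-j}}$. There is $j_0$ such that, for all $1$-Lipschitz $\phi$ and all $j\ge j_0$,
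\begin{equation}\label{tail}
|\mathcal R(\phi-\phi_j)|\le CT^{-2\beta}\big(2^{-j/2}+1/\log T\big).
\end{equation}
\end{proposition}

\begin{proof}
Section~\ref{fourier} applies to $\psi=1+\theta\zeta$, uniformly in $\theta\in[0,1]$. With the notation of \eqref{auer},
\[
S_1-S_0=\sum_lZ_lv_l,\qquad Z_l=\ip\zeta{A_{s,T}u_l},\qquad\|Z_l\|_p\le CT^{-\beta}.
\]
Also $\E[S_1-S_0\mid\F_T]=0$ and $\|S_1-S_0\|_p\le CT^{-\beta}$. Define
\[
g^\theta_{ll'}(x)=\E[Z_lZ_{l'}\gamma_{1/N}(x-S_\theta)\mid\F_s].
\]

\emph{The $W_1$ bound.} Take $\delta=1/(4d+12)$ and $N=2^j$ with $j_0<j\le J$, where $j_0$ is a large constant and $J$ is the largest integer with $2^J\le T^D\log T$. We have $\phi_j-\phi_{j-1}=\varphi*\gamma_{1/N}$, where $\varphi=\phi-\phi*\gamma_{\sqrt3/N}$ satisfies $|\varphi|\le C/N$. The first order term in Taylor's formula has mean zero, so
\[
\mathcal R(\phi_j-\phi_{j-1})=\int_0^1(1-\theta)\sum_{l,l'}\E\int\varphi\;\partial_{v_l}\partial_{v_{l'}}g^\theta_{ll'}\,dx\,d\theta.
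\]
By Corollary~\ref{bern}, its absolute value is at most $CN^{-1}s^{2d+6}T^{-2\beta}=C2^{-j/2}T^{-2\beta}$. For $j\ge J$ we simply use $|\phi-\phi_j|\le CT^{-D}/\log T$. Summing proves \eqref{tail}. The Hessian of $\phi_{j_0}$ is bounded, so $|\mathcal R(\phi_{j_0})|\le CT^{-2\beta}$. Kantorovich duality now gives the bound on $W_1$.

\emph{The $W_2$ bound.} Take $N=T^D$ and $\delta$ small. Let $G$ be an independent standard Gaussian vector, and let $f_\theta$ be the density of $S_\theta'=S_\theta+G/N$ given $\F_s$. Put $\bar f=\int_0^1f_\theta\,d\theta$. Since $1/N\le T^{-2\beta}$ and we may couple conditionally on $\F_s$, it suffices to bound $\E W_2(f_i,\bar f)^2$ for $i=0,1$.

We have $\partial_\theta f_\theta=0$ at $\theta=0$, and
\[
\partial^2_\theta f_\theta=\operatorname{div}\mathcal J_\theta,\qquad\mathcal J_\theta=\sum_{l,l'}v_l\,\partial_{v_{l'}}g^\theta_{ll'}.
\]
By Taylor's formula, $f_i-\bar f=\operatorname{div}\int_0^1c_i(\theta)\mathcal J_\theta\,d\theta$ with $|c_i|\le1$. Peyre's inequality \cite[Sec.~1]{Peyre} states that $W_2(\mu,\mu')\le2\|\mu-\mu'\|_{\dot H^{-1}(\mu)}$. In particular, $W_2(f,\bar f)^2\le4\int|\mathcal J|^2/\bar f$ whenever $f-\bar f=\operatorname{div}\mathcal J$. With the Cauchy--Schwarz inequality in $\theta$, this gives
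\[
W_2(f_i,\bar f)^2\le4\int_0^1\!\!\int\frac{|\mathcal J_\theta|^2}{f_\theta}\,dx\,d\theta.
\]
By polarization, it remains to bound $\E[U^2\int(\partial_vg)^2/f_\theta]$, where $v$ is one of the $v_l$, $Z=Z_l\pm Z_{l'}$, and $g(x)=\E[Z^2\gamma_{1/N}(x-S_\theta)\mid\F_s]\ge0$.

We use an elementary bound on Fisher information; compare \cite{BCG}. If $F\ge0$ is smooth and $F_2=\sup_{[-1,1]}|F''|$, then $|F'(0)|\le F(0)/u+uF_2/2$ for $0<u\le1$. Taking $u^2=F(0)/(F(0)+F_2)$ gives $F'(0)^2\le3F(0)(F(0)+F_2)$. Also $F_2\le|F''(0)|+\int_{-1}^1|F'''|$. Apply this to $F(u)=g(x+uv)$ and integrate over $x$. By Corollary~\ref{bern},
\begin{equation}\label{fisher}
\E\int\frac{(\partial_vg)^2}g\le C\,\E\int\big(g+|\partial_v^2g|+|\partial_v^3g|\big)\le Cs^{3d+9}T^{-2\beta}.
\end{equation}
To replace $g$ by $f_\theta$ in the denominator, let
\[
\rho_1=\frac g{f_\theta}(S'_\theta)=\E[Z^2\mid S'_\theta,\F_s],\qquad\rho_2=\frac{\partial_vg}{f_\theta}(S'_\theta)=-N\,\E[Z^2\,v\cdot G\mid S'_\theta,\F_s].
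\]
The quantity to be bounded is $\E[U^2\rho_2^2]$. With overwhelming probability, $U\le s$ and $\rho_1\le sT^{-2\beta}$. Since $\|U\rho_2\|_4\le CN$, the exceptional event contributes at most $CT^{-4\beta}$. The rest contributes at most $s^3T^{-2\beta}\E[\rho_2^2/\rho_1]$, which by \eqref{fisher} is at most $Cs^{3d+12}T^{-4\beta}$. As $s=T^{D\delta}$, taking $\delta$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume that $\beta\le D/2$ and that $T=t/2$ is large. Let $\zeta_i=\ip x{A_{T,2T}\delta_i}-H_T\bar x(i)$. This field is centered and independent of $\F_T$. By Lemma~\ref{mart} and the hypothesis,
\[
\|\ip\zeta f\|_p\le C\En(f)^{1/2}+CT^{-\beta}|f|_1.
\]
So \eqref{zeta} holds, by \eqref{A1} and \eqref{AE}. By \eqref{dual}, $X_\Lambda(t)$ has the law of
\[
S_1+\big(\ip{H_T\bar x-1}{A_T\delta_a}\big)_{a\in\Lambda}.
\]
The second term has $L^2$ norm at most $CT^{-\alpha}$. Indeed, $\bar x$ is bounded, and the mass of $A_T\delta_a$ outside $[-T,T]^d$ has exponentially small mean and bounded moments.

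Proposition~\ref{compare} bounds the distance from $S_1$ to $S_0$. By \eqref{nu} and \eqref{AE}, it also applies to the field $\nu^{(T)}-1$ with exponent $D/2$, and then it bounds the distance from $S_0$ to $\nu_\Lambda$. The triangle inequality completes the proof.
\end{proof}

To find the leading constants, we need the size of the smoothing process to first order. Let $Q_0(f)=|f|_2^2$, $Q_1(f)=\En(f)$, $\kappa_0=\kappa$ and $\kappa_1=d\kappa/4$.

\begin{lemma}\label{lln}
For $f\in\CC$ and $i=0,1$, we have $t^{d/2+i}Q_i(A_tf)\to\kappa_i\ip\nu f^2$ in $L^1$.
\end{lemma}

\begin{proof}
The Fourier symbol of $-\Delta$ is $\lambda(y)=1-d^{-1}\sum_j\cos y_j\sim|y|^2/(2d)$. Plancherel's theorem therefore gives, for $g\in\CC$,
\[
Q_i(H_tg)\le C(1+t)^{-d/2-i}|g|_1^2,\qquad t^{d/2+i}Q_i(H_tg)\to\kappa_i\ip1g^2.
\]
For $1\le s\le t/2$, \eqref{mildA} and \eqref{DA} give
\[
t^{d/2+i}\,\E Q_i(A_tf-H_{t-s}A_sf)\le Ct^{d/2+i}\int_s^t(1+t-u)^{-d/2-i}u^{-D-1}du\le C(s^{-D}+t^{-1}).
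\]
Since $Q_i^{1/2}$ is a norm, $(t^{d/2+i}Q_i(A_tf))^{1/2}$ is within $Cs^{-D/2}+o(1)$ of $\kappa_i^{1/2}|\ip1{A_sf}|$ in $L^2$ as $t\to\infty$. Now let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
We use Proposition~\ref{compare} with $T=t$. In case (i), take $\zeta=\nu^{(t)}-1$ and $\beta=D/2$. Then $S_0$ has the law of $X_\Lambda(t)$, and $S_1=\nu_\Lambda$.

In case (ii), take $\zeta=X(0)-1$ and $\beta=d/4$. The Marcinkiewicz--Zygmund inequality gives $\|\ip\zeta f\|_p\le C|f|_2$, so \eqref{zeta} follows from \eqref{A2}. Now $S_1$ has the law of $X_\Lambda(t)$, and $W_2(S_0,\nu_\Lambda)=o(t^{-d/2})$ by the first case.

In both cases the proposition gives the upper bound on $W_2$. Since $W_2\ge W_1$, it remains to find the asymptotics of $W_1(S_0,S_1)$. Given $\F_t$, the variance of $\xi\cdot(S_1-S_0)$ is $Q_1(A_t\xi)$ in case (i) and $\sigma^2Q_0(A_t\xi)$ in case (ii). Put $\kappa'=\kappa_1$ or $\kappa'=\sigma^2\kappa_0$ accordingly.

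Fix $j$. The second and third derivatives of $\phi_j$ are bounded uniformly over $1$-Lipschitz $\phi$. Moreover, $S_0\to\nu_\Lambda$ in $L^2$ and $\E|S_1-S_0|^3\le Ct^{-3\beta}$. By Taylor's formula, Lemma~\ref{lln} and polarization,
\[
t^{2\beta}\mathcal R(\phi_j)\longrightarrow\frac{\kappa'}2\,\E\sum_{a,b}\nu_a\nu_b\,\partial_a\partial_b\phi_j(\nu_\Lambda),
\]
uniformly in $\phi$. Let $M_j$ be the supremum over $\phi$ of the last expectation. Each $\phi_j$ is $1$-Lipschitz, so Kantorovich duality and \eqref{tail} give
\[
\frac{\kappa'M_j}2\le\liminf_{t\to\infty}t^{2\beta}W_1(S_0,S_1)\le\limsup_{t\to\infty}t^{2\beta}W_1(S_0,S_1)\le\frac{\kappa'M_j}2+C2^{-j/2}.
\]
Clearly $M_j\le M_\Lambda$. If $\phi$ has bounded third derivatives, the Hessian of $\phi_j$ converges uniformly to that of $\phi$. Hence $M_j\to M_\Lambda$, and so $t^{2\beta}W_1(S_0,S_1)\to\kappa'M_\Lambda/2$. The limit is finite by Proposition~\ref{compare}. It is positive because $\phi(x)=(1+|x|^2)^{1/2}$ has a positive definite Hessian.
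\end{proof}

\section{Regularity of the stationary distribution}\label{reg}

Proposition~\ref{key} gives no information about a frequency $\xi$ for which $A_s\xi$ is small. To obtain joint densities, we must show that no direction contracts faster than polynomially unless it is killed. This includes random directions, chosen with knowledge of all the clocks. Define the random subspace
\[
\NN=\{f\in\CC:t^K|A_tf|_\infty\to0\text{ for every }K\}\supset\KK.
\]

\begin{proposition}\label{unique}
Let $V\subset\CC$ be finite-dimensional. Almost surely, if $V\cap\KK=\{0\}$, then $V\cap\NN=\{0\}$.
\end{proposition}

We first show that polynomial lower bounds persist. From now on, $K$ denotes a number of the form $\ell/2+1/4$ with $\ell\ge1$ an integer, and overwhelming probability refers to $s\to\infty$.

\begin{lemma}\label{persist}
With overwhelming probability, every $f\in V$ with $|f|_1=1$ and $|A_sf|_1\ge s^{-K}$ satisfies $|A_{s^2}f|_1\ge s^{-2K}$.
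\end{lemma}

\begin{proof}
The unit sphere of $V$ has an $s^{-2K-2}$-net of size polynomial in $s$. With overwhelming probability, $A_s$ and $A_{s^2}$ have norm at most $s$ on $V$. So it suffices to prove, uniformly over deterministic unit vectors $f\in V$, that with overwhelming probability $|A_sf|_1\ge s^{-K}/2$ implies $|A_{s^2}f|_1\ge2s^{-2K}$.

Write $Y(t)=A_tf$. Define polynomials $h_\alpha(t,\cdot)$ by
\[
e^{t\lambda(y)+\ii y\cdot i}=\sum_\alpha(\ii y)^\alpha h_\alpha(t,i).
\]
Then $\partial_th_\alpha=-\Delta h_\alpha$ and $|h_\alpha(t,i)|\le C(1+|i|+\sqrt t)^{|\alpha|}$. So $\mu_\alpha(t)=\ip{h_\alpha(t,\cdot)}{Y(t)}$ is a martingale.

Fix an integer $M\ge16+8(K+1)(\ell+1)$. Let $L=s^{1/M}$ and $\vartheta=L^{-(\ell+1)/2}$. For $\ell+1\le j\le2M$, put $t_j=2L^j$, so that $t_j^{-1/2}\le\vartheta$, and define
\[
a_j=|Y(L^j)|_1,\qquad b_j=\max_{|\alpha|\le\ell}t_j^{-|\alpha|/2}|\mu_\alpha(t_j)|,\qquad b_j'=\max_{|\alpha|\le\ell}t_{j+1}^{-|\alpha|/2}|\mu_\alpha(t_j)|.
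\]
Note that $b_j'\ge L^{-\ell/2}b_j$. Write $F\prec F'$ if, for all $\varepsilon,m>0$, we have $F\le s^\varepsilon F'+s^{-m}$ with overwhelming probability. We claim that
\begin{equation}\label{cone}
b_j\prec a_j,\qquad|b_{j+1}-b_j'|\prec\vartheta a_j,\qquad a_{j+1}\prec b_j'+\vartheta a_j.
\end{equation}

Up to a time $t\in[1,2s^2]$, the sites with $|i|>s^\varepsilon\sqrt t$ can be neglected, even with polynomial weights. Indeed, $\E|Y(u)|\le H_u|f|$ and $|Y(u)|_\infty\le1$. The first bound in \eqref{cone} follows, since $|Y(t_j)|_1\prec a_j$ by \eqref{A1}.

For the second, consider the part of the martingale $\mu_\alpha$ on $[t_j,t_{j+1}]$ driven by the clocks with $|i|\le s^\varepsilon\sqrt{t_{j+1}}$. Its quadratic variation is at most $C(s^{2\varepsilon}t_{j+1})^{|\alpha|}\En(Y(t_j))$. By \eqref{AE}, $\En(Y(t_j))^{1/2}\prec\vartheta a_j$, so the BDG inequality gives the bound.

For the third, let $t'=L^{j+1}$. Neglecting distant sites, we have $a_{j+1}\prec t'^{d/4}|Y(t')|_2$. Apply \eqref{kunita} to \eqref{mildA} conditionally on $\F_{L^j}$. By \eqref{DA} we may take $\varrho(u)=Ca_j(1+t'-u)^{-d/4}u^{-d/4-1}$ on $[t_j,t']$, and we obtain
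\[
t'^{d/4}\,|Y(t')-H_{t'-t_j}Y(t_j)|_2\prec t_j^{-1/2}a_j\le\vartheta a_j.
\]
The Fourier transform of $H_{t'-t_j}Y(t_j)$ is $e^{-t'\lambda(y)}F(y)$, where $F(y)=\sum_\alpha(\ii y)^\alpha\mu_\alpha(t_j)$. The region $|y|>s^\varepsilon/\sqrt{t'}$ is negligible. On $|y|\le t_j^{-1/2}$, the derivatives of $F$ of order $\ell+1$ are bounded by
\[
C\sum_i(|i|+\sqrt{t_j})^{\ell+1}|Y_i(t_j)|\prec t_j^{(\ell+1)/2}a_j.
\]
Taylor's formula and Plancherel's theorem give $t'^{d/4}|H_{t'-t_j}Y(t_j)|_2\prec b_j'+\vartheta a_j$. This proves \eqref{cone}.

Now suppose that $a_M\ge s^{-K}/2$. Since $a_M\prec a_j$ for $j\le M$, these $a_j$ are bounded below by a fixed power of $s$. The induction below gives the same for $j>M$. We may therefore drop the additive errors in \eqref{cone}.

We have $a_{\ell+1}\le L$ with overwhelming probability. By the choice of $M$, some $j<M$ then satisfies
\[
a_{j+1}\ge L^{-K-1/8}a_j=L^{1/8}\vartheta a_j.
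\]
For this $j$, \eqref{cone} gives $a_{j+1}\le L^{1/8}b_{j+1}$. This inequality propagates. Indeed, if $a_j\le L^{1/8}b_j$, then $\vartheta a_j\le L^{-3/8}b_j'$, and \eqref{cone} gives
\[
b_{j+1}\ge\tfrac12b_j'\ge\tfrac12L^{-\ell/2}b_j,\qquad a_{j+1}\le L^{1/8}b_{j+1}.
\]
Hence
\[
b_{2M}\ge2^{-M}s^{-\ell/2}L^{-1/8}a_M\ge2^{-M-1}s^{-2K+1/8}.
\]
Since $b_{2M}\prec a_{2M}$, we conclude that $a_{2M}\ge2s^{-2K}$.
\end{proof}

Let $s_n=2^{2^n}$, so that $s_{n+1}=s_n^2$. Define
\[
G_{K,n}=\{|A_{s_n}f|_1\ge s_n^{-K}|f|_1\text{ for all }f\in V\},\qquad G^*_{K,n}=\bigcap_{j\ge n}G_{K,j}.
\]
Lemma~\ref{persist} gives, for every $m$,
\begin{equation}\label{stay}
\PP(G_{K,n}\setminus G^*_{K,n})\le C_ms_n^{-m}.
\end{equation}

We also need a fact about exterior powers. For a linear map $E$, let $E^{\wedge k}$ be its $k$-th exterior power, and let $E^{(k)}$ be the derivative of $(\mathrm{Id}+uE)^{\wedge k}$ at $u=0$. The map $E\mapsto E^{(k)}$ is linear and preserves commutators. If $E$ has rank one, then
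\begin{equation}\label{rank}
(\mathrm{Id}+E)^{\wedge k}=\mathrm{Id}+E^{(k)}.
\end{equation}
We apply this to the maps $E_{ij}f=\Delta f(j)\,\delta_i$. Note that $R_i=\mathrm{Id}+E_{ii}$ and $\sum_iE_{ii}=\Delta$.

\begin{lemma}\label{positive}
The event $\{V\cap\NN=\{0\}\}$ coincides almost surely with $\bigcup_{K,n}G^*_{K,n}$, and it has positive probability.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, the following hold almost surely. For each $K$, the implication in Lemma~\ref{persist} holds at $s=s_n$ for all large $n$. Also, for $f\in V$, the mass of $|A_{s_n}f|$ outside $[-s_n,s_n]^d$ decays faster than any power of $s_n$. The second fact shows that $G^*_{K,n}$ implies $V\cap\NN=\{0\}$.

Conversely, let $f\in V\setminus\NN$ be a unit vector. Since $|A_tf|_\infty$ is non-increasing, there is $K$ such that $|A_{s_n}f|_1>s_n^{-K}$ for infinitely many $n$. For one large such $n$, this inequality holds in a neighborhood of $f$, and the lower bound then persists there for all later $n$. If $V\cap\NN=\{0\}$, compactness of the unit sphere shows that some $G^*_{K,n}$ occurs.

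For positivity, let $k=\dim V$, and let $\Omega$ be the exterior product of an orthonormal basis of $V$. By \eqref{rank}, $\sum_i(R_i^{\wedge k}-\mathrm{Id})=\Delta^{(k)}$. So $\E A_t^{\wedge k}\Omega$ and $H_t^{\wedge k}\Omega$ are bounded solutions of the same linear differential equation, and
\[
\E A_t^{\wedge k}\Omega=H_t^{\wedge k}\Omega.
\]
The Fourier transform of an element of $V$ is determined by its Taylor polynomial at zero of some fixed degree. Integrating over $|y|\le t^{-1/2}$, we find $K'$ such that $|H_tf|_2\ge t^{-K'}|f|_2$ for all $f\in V$ and all large $t$. Thus $\E|A_t^{\wedge k}\Omega|_2\ge t^{-kK'}$.

Now $|A_t^{\wedge k}\Omega|_2$ is the product of the singular values of $A_t|_V$, and these have bounded moments. Hence the least singular value has $L^2$ norm at least $t^{-kK'}/C$. By the Paley--Zygmund inequality, $\PP(G_{K,n})\ge s_n^{-4kK'}/C$ for $K>kK'$ and large $n$. Together with \eqref{stay}, this gives $\PP(G^*_{K,n})>0$.
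\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
It suffices to find $p_k>0$ such that
\begin{equation}\label{uniform}
\PP(V\cap\NN=\{0\})\ge p_k\qquad\text{for every $k$-dimensional }V\subset\CC.
\end{equation}
Indeed, the Markov property then gives $\PP(V\cap\NN=\{0\}\mid\F_t)\ge p_k$ whenever $A_t$ is injective on $V$, and L\'evy's zero-one law yields the proposition.

By Lemma~\ref{positive} and ergodicity under spatial shifts, $\CC/\NN$ is almost surely infinite-dimensional. Choose $r$ such that, with probability at least $1-1/(2k)$, the $\delta_i$ with $|i|_\infty\le r$ span at least $k$ dimensions modulo $\NN$.

Since $\Delta$ is injective on $\CC$, there are sites $b_1,\dots,b_k$ such that the map $\Phi f=(\Delta f(b_l))_{l\le k}$ is injective on $V$. Let $\Gamma$ be the union of the boxes $b_l+[-r,r]^d$. Let $\NN'$ be the copy of $\NN$ built from the rings after time $1$. With probability bounded below in terms of $k$ and $d$, both of the following occur:
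\begin{itemize}
\item no site on the outer boundary of $\Gamma$ rings during $[0,1]$;
\item the $\delta_i$ in each of the $k$ boxes span at least $k$ dimensions modulo $\NN'$.
\end{itemize}
Condition on all rings except those in $\Gamma\times[0,1]$, and assume both events. Then $A_1=R_wA'$. Here $A'$ is the effect of the rings outside $\Gamma$, and $R_w$ is the product of the $R_i$ along the word $w$ of rings in $\Gamma$. Since $\Phi A'=\Phi$, the map $\Phi$ is injective on the $k$-dimensional space $V'=A'V$. Let $\Pi:\CC\to\CC/\NN'$ be the quotient map. We will find a word $w$, of length bounded in terms of $k$ and $d$, such that $\Pi R_w$ is injective on $V'$. The probability of such a word is bounded below, so \eqref{uniform} will follow.

Suppose that $0\ne f\in V'\cap\NN'$. Choose $l$ with $\Delta f(b_l)\ne0$, and a site $i$ in the $l$-th box with $\Pi\delta_i\notin\Pi V'$. For small $u\ne0$, replacing $V'$ by $(\mathrm{Id}+uE_{ib_l})V'$ increases the rank of $\Pi$ by one and keeps $\Phi$ injective. Repeating this, we obtain a product $g$ of at most $k$ such maps for which $\Pi g$ is injective on $V'$. Equivalently, $\Pi^{\wedge k}g^{\wedge k}\Omega'\ne0$, where $\Omega'$ is the exterior product of a basis of $V'$.

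It remains to replace $g$ by a word. We have $E_{ij}E_{j'l}=\Delta\delta_{j'}(j)E_{il}$. For $i\sim j$ this gives
\[
[E_{ii},E_{jj}]=\tfrac1{2d}(E_{ij}-E_{ji}),\qquad[E_{ii},E_{ij}-E_{ji}]=-E_{ij}-E_{ji}-\tfrac1dE_{ii}.
\]
If $i$ and $l$ are at distance at least two, it gives $[E_{ij},E_{jl}]=-E_{il}$. So for $i,j$ in the same box, $E_{ij}$ is a linear combination of iterated commutators, of bounded length, of the $E_{aa}$ with $a$ in that box.

By \eqref{rank}, $E_{aa}^{(k)}=R_a^{\wedge k}-\mathrm{Id}$ and $(\mathrm{Id}+uE_{ij})^{\wedge k}=\mathrm{Id}+uE_{ij}^{(k)}$. Therefore $g^{\wedge k}$ is a linear combination of operators $R_w^{\wedge k}$, where $w$ ranges over words in $\Gamma$ of bounded length. For one of these words, $\Pi^{\wedge k}R_w^{\wedge k}\Omega'\ne0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
We apply Proposition~\ref{key} with $T=N$, $\psi=\nu^{(T)}$ and $q=1$. By \eqref{nu}, condition \eqref{psi} holds and $S=\nu_\Lambda$.

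(i) On $\{\mathcal V_\Lambda=V\}$ we have $V\cap\KK=\{0\}$. By Proposition~\ref{unique} and Lemma~\ref{positive}, almost surely one of the countably many events $G^*_{K,n}$ then occurs. It suffices to show that, on each of them, the orthogonal projection of $\nu_\Lambda$ onto $V$ has a density.

Let $\xi\in V$ be large, and choose $j\ge n$ with $s_j^{K+d+3}\le|\xi|_1<s_j^{2(K+d+3)}$. Take $\delta=1/(4(K+d+3))$ and $N=s_j^{1/\delta}$, so that $s=s_j$. The event $G'=G_{K,n}\cap\dots\cap G_{K,j}$ belongs to $\F_s$ and is contained in $E_\xi$. By Proposition~\ref{key} and \eqref{stay},
\[
\big|\E[\one_{G^*_{K,n}}e^{\ii\xi\cdot\nu_\Lambda}]\big|\le\big|\E[\one_{G'}e^{\ii\xi\cdot\nu_\Lambda}]\big|+\PP(G'\setminus G^*_{K,n})\le C_ms_j^{-m}.
\]
This decays faster than any power of $|\xi|$, so the density exists. Finally, Lemma~\ref{positive} with $V=\R^\Lambda$ gives $\PP(\mathcal V_\Lambda=\R^\Lambda)>0$, since $\KK\subset\NN$.

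(ii) Assume $|\xi|_1=1$ and put $Z=\ip\nu\xi$. It suffices to show that $\E[\chi(Z)e^{\ii yZ}]$ decays faster than any power of $|y|$, for each $\chi\in C_c^\infty(\R\setminus\{0\})$. Let $N=2|y|$, $\delta=1/(4d+12)$ and $E=\{|A_s\xi|_1\ge N^{-1/2}\}$.

By \eqref{nu}, $\|Z\one_{E^c}\|_p\le C_pN^{-1/2}$. Since $\chi$ vanishes near zero, $E^c$ contributes $O(N^{-m})$ for every $m$. On $E$, write $\chi(Z)=\int\check\chi(u)e^{\ii uZ}du$, where $\check\chi$ is a Schwartz function. The region $|u|>|y|/2$ contributes $O(N^{-m})$. If $|u|\le|y|/2$, then on $E$,
\[
|A_s((y+u)\xi)|_1\ge N^{1/2}/4\ge s^{d+3}.
\]
So Proposition~\ref{key} gives $\E[\one_Ee^{\ii(y+u)Z}]=O(N^{-m})$, uniformly in such $u$.

(iii) If the origin rings before all its neighbors, then $\delta_0\in\KK$. Otherwise $A_t\delta_0$ becomes positive at two adjacent sites, and it stays positive there forever. Thus $\PP(\delta_0\in\KK)=1/(2d+1)$, and the first assertion follows from (i) and (ii).

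By definition, $M_{\{0\}}=\sup_{|\phi'|\le1}\int_0^\infty\phi''(x)x^2f(x)\,dx$. This is the total variation of $x^2f(x)\one_{\{x>0\}}$, and it is finite by Theorem~\ref{exact}. Hence $x^2f(x)$ has a limit as $x\downarrow0$. The limit is zero because $f$ is integrable, and the formula follows.
\end{proof}

\end{document}
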